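\documentclass[aps,pre,amsfonts,amssymb,amsmath,onecolumn]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sat}{\mathrm{sat}}

\begin{document}

\title{Comment on the scaling ansatz for competitive growth models:\\
no single prefactor scales both width and time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In competitive growth models RD+X, a correlated rule X acts with probability $p$ and random deposition (RD) acts otherwise. The surface width is commonly taken to obey Family-Vicsek scaling with one prefactor $g(p)$, and the form of $g$ has been disputed. We prove that, for a whole class of $(1+1)$ dimensional solid-on-solid rules, no $g$ works. Starting from a flat substrate of $L$ sites, the width reaches a small fixed fraction of its saturation value at a time of order $L^{3/2}/(|\lambda|\sigma)$, with $\lambda$ and $\sigma$ explicit and constants uniform as $p\to0^+$. The saturation width always scales as $p^{-\delta}$ with $\delta=1$. The time scales as $p^{-y}$, where $y$ takes every value in $(2,3]$ and the value $4$, although the ansatz requires $y=2\delta$.
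\end{abstract}

\maketitle

Width data for competitive growth models RD+X are usually analyzed with the ansatz
\begin{equation}
\label{FV}
w^2(p,t)\simeq \frac{L^{2\alpha}}{g^2(p)}\,F\!\left(g^2(p)\frac{t}{L^z}\right),
\end{equation}
where $\alpha$ and $z$ are the exponents of process X and $F$ is the Family-Vicsek function. Horowitz and Albano \cite{HA06} proposed $g=p^\delta$ with $\delta=1/2$ or $1$. Kolakowska and Novotny \cite{KN09} objected, on the basis of simulations, that $\delta$ depends on the model and that $g$ need not be a power. The reply \cite{HA09} was that those data lie outside the relevant regime, $L\to\infty$ and $p\to0$. Later, Ref.~\cite{KN15} restored Eq.~(\ref{FV}) with $g$ equal to an effective probability of X, and argued that RD+X stays in the universality class of X.

All of these forms of Eq.~(\ref{FV}) share one prediction. If the saturation width scales as $p^{-\delta}$ and the saturation time as $p^{-y}$, then $y=2\delta$. The scaling theories of Refs.~\cite{BL05,AR06} agree, and Ref.~\cite{AR06} assigns $\delta=1$, $y=2$ to solid-on-solid models with single-particle deposition attempts. We prove that this prediction fails for a class of such models, in the very regime specified in Ref.~\cite{HA09}.

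The models live on a ring of $L$ columns with integer heights $h_x$ and slopes $\eta_x=h_{x+1}-h_x$. The substrate is flat at $t=0$, and particles arrive at each column at rate one. With probability $q=1-p$ a particle is deposited unconditionally. With probability $p$ it is accepted or rejected by one of the following $p$-independent rules X.
\begin{itemize}
\item \textit{One-sided rules.} The particle is accepted with probability $r(\eta_x)$, where $r$ is any nondecreasing function with $r(-\infty)=0$ and $r(\infty)=1$. The choice $r(n)=\mathbf 1_{n\ge0}$ makes X the totally asymmetric exclusion process (TASEP), written in terms of its gaps. This is a standard member of the Kardar-Parisi-Zhang (KPZ) class.
\item \textit{The symmetric rule.} One of the two neighboring columns is picked at random, and the particle is accepted if that column is higher. Here X advances steps and RD nucleates layers.
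\end{itemize}
The mean coverage lies between $qt$ and $t$, so counting time in monolayers changes no exponent. In both cases column $x$ grows at the rate
\begin{equation}
\label{rate}
c_x=f(\eta_x)+\tilde f(\eta_{x-1}),\qquad \tilde f(n)=\zeta/f(n+1).
\end{equation}
For one-sided rules $f=q+pr$ and $\zeta=0$. For the symmetric rule $f(n)=(q+p\mathbf 1_{n\ge1})/2$ and $\zeta=q/4$.

For $0<p<1$ and $\inf f<\theta<\sup f$, define a probability law on $\mathbb Z$ by $\pi(n)/\pi(n-1)=\theta/f(n)$, and write $\langle\cdot\rangle$ for its averages. It has exponential tails, and its mean $u$ increases from $-\infty$ to $\infty$ with $\theta$. The growth velocity at tilt $u$ is $v(u)=\langle f+\tilde f\rangle=\theta+\zeta/\theta$. We fix $\theta$ by $u=0$ and set
\[
\sigma^2=\langle n^2\rangle,\qquad \lambda=v''(0),\qquad
\omega(n)=f(n)/\theta-1,\qquad I=\sigma^2\langle\omega^2\rangle .
\]
Let $w^2(t)$ be the expectation of $L^{-1}\sum_x(h_x-\bar h)^2$, where $\bar h$ is the mean height, and let $w^2_{\sat}$ be its limit as $t\to\infty$. The approach to saturation is timed by
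\[
t_a=\inf\{t:\ w^2(t)\ge a\,w^2_{\sat}\},\qquad 0<a<1 .
\]

\begin{theorem}
Fix a rule, $0<p<1$, and a number $I_0\ge I$. Then $w^2_{\sat}/L\to\sigma^2/12$ as $L\to\infty$, and
\begin{equation}
\label{main}
\frac{c}{|\lambda|\sigma}\le\liminf_{L\to\infty}\frac{t_a}{L^{3/2}},
\qquad\qquad
\limsup_{L\to\infty}\frac{t_a}{L^{3/2}}\le\frac{C}{|\lambda|\sigma}.
\end{equation}
The first bound holds for every $a\in(0,1)$, with $c>0$ depending only on $a$ and $I_0$. For $\lambda=0$ it means $t_a/L^{3/2}\to\infty$. The second holds for $\lambda\neq0$ and $a\le a_0$, with $a_0>0$ and $C$ depending only on $I_0$.
\end{theorem}

Below, $\asymp$ means that the ratio of the two sides stays between positive constants when first $L\to\infty$ and then $p\to0^+$.

\begin{theorem}
For every rule above and every $a\in(0,1)$,
\begin{equation}
\label{fail}
\lim_{p\to0^+}\lim_{L\to\infty}\frac{p^2w^2_{\sat}}{L}=\frac23,
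\qquad
\lim_{p\to0^+}\liminf_{L\to\infty}\frac{p^2t_a}{L^{3/2}}=\infty .
\end{equation}
There is an absolute constant $a_0>0$ such that the following hold for $a\le a_0$.
\begin{enumerate}
\item[(i)] For the symmetric rule, $t_a\asymp L^{3/2}p^{-3}$.
\item[(ii)] Let $r(n)=0$ for $n<0$ and $r(n)=1-s(n)$ for $n\ge0$, where $s:[0,\infty)\to(0,1)$ is nonincreasing and regularly varying with index $-\gamma\in(-1,0)$. Then $t_a\asymp L^{3/2}p^{-2}/s(1/p)$.
\item[(iii)] Let $r(n)=0,\rho,1$ for $n<0$, $n=0$, $n>0$, respectively, with $0<\rho\le1$. Then $t_a\asymp L^{3/2}p^{-3}$ if $\rho\ne1/3$, and $t_a\asymp L^{3/2}p^{-4}$ if $\rho=1/3$.
\item[(iv)] For $\rho=1/4$, process X alone has $\lambda\neq0$, but $t_a/L^{3/2}\to\infty$ at some $p_0\in(0,1)$.
\end{enumerate}
\end{theorem}

Equation (\ref{FV}) makes the ratio $t_a/w^2_{\sat}$ independent of $p$, whatever $g$ and $F$ are. By Eq.~(\ref{fail}), the coefficient of $L^{1/2}$ in this ratio diverges as $p\to0^+$. So Eq.~(\ref{FV}) with the KPZ exponents fails for every rule in the class. In cases (i)--(iii) the values $\alpha=1/2$ and $z=3/2$ are forced, so other exponents cannot rescue it. RD+TASEP has $y=3$. The choice $s(n)=(n+2)^{-\gamma}$ gives $y=2+\gamma$, and dividing this $s$ by $\ln(n+3)$ gives a time factor that is not a power.

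The rates (\ref{rate}) are of zero-range and bricklayers' type, and their product stationary states are known \cite{GW88,B03}. The symmetric mixture is a Gates-Westcott model \cite{GW88}. The time scale in Eq.~(\ref{main}) is the one predicted by the KPZ amplitude relations \cite{AF92,AR06}. The closest rigorous results on KPZ scaling rely on exact solvability, as for TASEP on a ring \cite{BaL18}, or on convexity-type assumptions \cite{BKS12,LNS23,KSZ26}. Our function $f$ is neither convex nor concave, and we need constants uniform in $p$. The proof borrows two ideas. One is the second-order Boltzmann-Gibbs principle \cite{GJ14}, in the form obtained by integration by parts \cite{GJS17,H22}. The other is that the response of a monotone growth process to its initial data is a probability weight \cite{LNS23,KSZ26}. Lemma 1 below combines them so that they apply at times of order $L^{3/2}$.

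\textbf{Saturation.}
Let $\mu$ and $\mu'$ be the product law $\pi^{\otimes L}$ conditioned on $\sum_x\eta_x=0$ and on $\sum_x\eta_x=-1$. Write $\E$ and $\E'$ for their expectations, $\|\cdot\|$ for the norm of $L^2(\mu)$, and $\varrho$ for the ratio of the probability of the second condition to that of the first.

Deposition at $x$ lowers $\eta_x$ and raises $\eta_{x-1}$. Reversing this move with respect to $\mu$ gives removal at the rate $f(\eta_{x-1})+\tilde f(\eta_x)$. These rates have the same sum over $x$ as the rates (\ref{rate}), so $\mu$ is stationary. The reversed process is the image of the original under $h_x\mapsto-h_{-x}$. We denote the two semigroups by $P_t$ and $P_t^*$, and the generator of $P_t$ by $\mathcal L$.

The rate $c_x\le1$ is nondecreasing in $h_{x\pm1}$. Hence, if all surfaces are driven by the same arrival times and the same uniform acceptance variables, the dynamics preserves the order $h\le h'$. It also commutes with vertical shifts. For two such surfaces, $\max(h-h')$ cannot increase and $\min(h-h')$ cannot decrease. The same holds for the reversed process. We put
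\[
G(h)=\osc h=\max h-\min h,\qquad
W^2(h)=L^{-1}\sum_x(h_x-\bar h)^2,\qquad H=\sigma\sqrt L .
\]

Until the section on the RD limit, $p$ is fixed and all estimates are for sufficiently large $L$. Constants $C$ depend only on $I_0$. Constants $C_p$ and the symbols $O(\cdot)$, $o(\cdot)$ may depend on every parameter except $L$. We use two standard facts about conditioned random walks.

(F1) By the local limit theorem, $\varrho\to1$, and the marginal of $\mu$ or $\mu'$ on at most $2L/3$ sites has density at most $2$ with respect to the product law. For a single site the density tends to $1$. Doob's inequality on the two halves of the ring then gives $\E G^4\le CH^4$.

(F2) Under $\mu$, the profile $(h_{\lfloor Ls\rfloor}-h_0)/H$ converges in law to a standard Brownian bridge $b(s)$. Jointly, the partial sums of $L^{-1/2}[\omega(\eta_x)-\eta_x/\sigma^2]$ converge to an independent Brownian motion, since $\langle\omega\rangle=0$ and $\langle n\omega\rangle=1$. This follows from Donsker's theorem and the local limit theorem on the first $(1-\epsilon)L$ sites, with (F1) controlling the remaining sites.

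Let $\hat h_m=L^{-1}\sum_xe^{-ikx}h_x$ with $k=2\pi m/L$. The slopes are exchangeable and sum to zero, so $\E\eta_x\eta_{x'}=-\E\eta_0^2/(L-1)$ for $x\neq x'$. Therefore
\begin{equation}
\label{modes}
\E|\hat h_m|^2=\frac{\E\eta_0^2}{4(L-1)\sin^2(\pi m/L)}\le\frac{H^2}{m^2}
\quad(0<|m|\le L/2),
\qquad
\E W^2=\frac{L+1}{12}\,\E\eta_0^2 .
\end{equation}

From now on $h(t)$ is the stationary surface and $h^0(t)$ is the surface grown from the flat substrate with the same noise. Note that $h^0$ is independent of $h(0)$, and
\begin{equation}
\label{sandwich}
\min h(0)\le h_x(t)-h^0_x(t)\le\max h(0).
\end{equation}
In particular $W(h^0(t))$ is bounded in $L^4$ uniformly in $t$. The slope chain is irreducible, so $w^2(t)\to\E W^2$ as $t\to\infty$. With Eq.~(\ref{modes}), this proves $w^2_{\sat}/L\to\sigma^2/12$.

\textbf{Correlations of the growth rate.}
For a function $\Phi(h)$ invariant under vertical shifts, define
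\[
[\Phi]=\sup\sum_{i=1}^n|\Phi(h^{(i)})-\Phi(h^{(i-1)})|,
\]
where the supremum is over all chains $h^{(0)}\le\dots\le h^{(n)}\le h^{(0)}+1$. The coupled dynamics maps chains to chains, so $[P_t^*\Phi]\le[\Phi]$. Also $[G]\le2$ and $[\hat h_m]\le1$. If $[\Phi]<\infty$, then $\Phi$ grows at most linearly in $G$, so all expectations below exist.

For slopes $\eta$ with sum $-1$, let $\Phi_x$ be the value of $\Phi$ after $\eta_x$ is raised by one. Passing from $\Phi_x$ to $\Phi_{x-1}$ deposits one particle at $x$, and one turn around the ring deposits one layer. Hence
\begin{equation}
\label{TV}
\sum_x|\Phi_x-\Phi_{x-1}|\le[\Phi].
\end{equation}
Since $c_x\ge f(\eta_x)$, the Dirichlet form $\mathcal E(\Phi)=-\operatorname{Re}\E[\bar\Phi\mathcal L\Phi]$ satisfies
\begin{equation}
\label{Dir}
\mathcal E(\Phi)\ge\frac{\theta\varrho}{2}\sum_x\E'|\Phi_x-\Phi_{x-1}|^2,
\qquad
\int_0^\infty\mathcal E(P_t^*\Phi)\,dt\le\frac12\|\Phi\|^2 .
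\end{equation}
The second inequality follows from $\frac{d}{dt}\|P_t^*\Phi\|^2=-2\mathcal E(P_t^*\Phi)$.

With $V=v'(0)$, the nonlinear part of the growth rate is $j(n)=f(n)+\tilde f(n)-v(0)-Vn$. Differentiating its average with respect to $\ln\theta$ gives
\[
\langle j\rangle=\langle nj\rangle=0,\qquad\langle n^2j\rangle=\lambda\sigma^4 .
\]
For weights $|\varphi_x|\le1$ put $J_\varphi=L^{-1}\sum_x\varphi_xj(\eta_x)$. Fix any $\Lambda>0$ with $\Lambda\ge|\lambda|$, and set
\[
T=L^{3/2}/(\Lambda\sigma),\qquad \tilde G=G-\E G .
\]

\begin{lemma}
Fix an integer $M\ge4$. There is a function $Q_\varphi$ of the slopes, with $\|Q_\varphi\|\le CMH/T$, such that for every $\Phi$ with $[\Phi]<\infty$
\begin{equation}
\label{key}
\big|\E[\Phi J_\varphi]-\E[\Phi Q_\varphi]\big|
\le CM^{-1/4}[\Phi]\,\frac{H^2}{T}+C_pL^{-3/8}\mathcal E(\Phi)^{1/2}.
\end{equation}
If $\varphi\equiv1$, $\Lambda=|\lambda|$, and $M$ exceeds an absolute constant, then also
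\begin{equation}
\label{static}
\sgn(\lambda)\,\E[\tilde GQ_1]\ge H^2/(3T).
\end{equation}
\end{lemma}

\textit{Proof. Step 1: integration by parts.}
For a function $A$ on $\mathbb Z$ let $A^\dagger(n)=A(n-1)f(n)/\theta-A(n)$. Then $\omega=1^\dagger$, and
\[
\langle A^\dagger B\rangle=\langle A(n)[B(n+1)-B(n)]\rangle .
\]
Every centered function $B$ of polynomial growth equals $A^\dagger$, with $A(n)=\pi(n)^{-1}\sum_{n'>n}B(n')\pi(n')$. This $A$ also has polynomial growth, because $\pi(n+1)/\pi(n)$ stays away from $1$ in both tails. Write $j=\psi^\dagger$. Since $\langle\psi\rangle=\langle nj\rangle=0$, we can also write $\psi=\chi^\dagger$. From $\langle n^2j\rangle=\langle(2n+1)\psi\rangle=2\langle\chi\rangle$ we get
\begin{equation}
\label{chi}
\langle\chi\rangle=\lambda\sigma^4/2 .
\end{equation}

Let $x\ne x'$, and let $\Theta$ depend on neither $\eta_x$ nor $\eta_{x'}$. Shifting $\eta_x$, or $\eta_{x'}$, by one gives
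\[
\varrho\E'[\Theta A(\eta_x)\Phi_x]=\E[\Theta(A+A^\dagger)(\eta_x)\Phi],
\qquad
\varrho\E'[\Theta A(\eta_x)\Phi_{x'}]=\E[\Theta A(\eta_x)(1+\omega(\eta_{x'}))\Phi].
\]
Subtracting these,
\begin{equation}
\label{ibp}
\E[\Phi\Theta A^\dagger(\eta_x)]=\E[\Phi\Theta A(\eta_x)\omega(\eta_{x'})]
+\varrho\,\E'[\Theta A(\eta_x)(\Phi_x-\Phi_{x'})].
\end{equation}

\textit{Step 2: short distances.}
Cut the ring into $M$ consecutive blocks of length $L/M+O(1)$. Cut each block into cells with lengths between $\ell$ and $2\ell$, where $\ell=\lfloor L^{1/4}\rfloor$. Let $\Omega_x$ be the average of $\omega(\eta_{x'})$ over the other sites $x'$ in the cell of $x$. Use Eq.~(\ref{ibp}) with $A=\psi$ and $\Theta=1$, and average over these $x'$. This gives
\begin{equation}
\label{short}
\E[\Phi J_\varphi]=\frac1L\sum_x\varphi_x\E[\Phi\,\psi(\eta_x)\Omega_x]
+\frac{\varrho}{L}\sum_i\E'[K_i(\Phi_i-\Phi_{i-1})].
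\end{equation}
Here $i$ runs over bonds inside cells, and $K_i$ is a linear combination of the $\psi(\eta_x)$ in that cell, with deterministic coefficients of modulus at most one. By (F1), $\E'|K_i|^2\le4\ell\langle\psi^2\rangle$. By Cauchy-Schwarz and Eq.~(\ref{Dir}), the last term of Eq.~(\ref{short}) is at most $C_p(\ell/L)^{1/2}\mathcal E(\Phi)^{1/2}$ in modulus. This is the last term of Eq.~(\ref{key}).

\textit{Step 3: long distances.}
For a block $B$, let $\bar\omega_B$ and $\bar\Phi_B$ be the averages of $\omega(\eta_x)$ and $\Phi_x$ over $B$, and let $B+1$ be the next block. Define
\[
Y_x=L^{-1}\varphi_x\chi(\eta_x)\Omega_x,\qquad
Y_B=\sum_{x\in B}Y_x,\qquad
Q_\varphi=\sum_BY_B\,\bar\omega_{B+1}.
\]
Use Eq.~(\ref{ibp}) with $A=\chi$ and $\Theta=\Omega_x$, and average $x'$ over the next block. The first term on the right of Eq.~(\ref{short}) becomes
\[
\E[\Phi Q_\varphi]+\varrho\,\E'\sum_B\sum_{x\in B}Y_x(\Phi_x-\bar\Phi_{B+1}).
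\]
Let $U_B$ be the largest modulus of a sum of $Y_x$ over an initial segment of $B$. After summation by parts, the sum over $x\in B$ is at most $U_B$ times the total variation of $\Phi_x$ over $B\cup(B+1)$. By Eq.~(\ref{TV}), the double sum is therefore at most $2[\Phi]\max_BU_B$ in modulus.

We bound the $L^4$ norm of $U_B$. By (F1) we may use the product law. For a cell $\mathcal C$,
\[
L\sum_{x\in\mathcal C}Y_x=\langle\chi\rangle\sum_{x\in\mathcal C}\tilde\varphi_x\omega(\eta_x)+D_{\mathcal C},
\qquad
D_{\mathcal C}=\frac1{|\mathcal C|-1}\sum_{x\ne x'\in\mathcal C}\varphi_x[\chi(\eta_x)-\langle\chi\rangle]\,\omega(\eta_{x'}),
\]
where $\tilde\varphi_x$ is the average of $\varphi$ over $\mathcal C\setminus\{x\}$. The $D_{\mathcal C}$ are independent and centered. Their fourth moments are bounded, since only the $O(\ell^4)$ terms in which no site occurs exactly once contribute. By Doob's inequality, their maximal partial sum has $L^4$ norm $O((L/\ell)^{1/2})=o(L^{1/2})$. The sum $L\sum_{x\in\mathcal C}|Y_x|$ has $L^4$ norm $O(\ell^{1/2})$. So the largest contribution of an incomplete cell has norm $O(\ell^{1/2}(L/\ell)^{1/4})=o(L^{1/2})$. Applying Doob's inequality to the remaining sum of independent variables, and using Eq.~(\ref{chi}),
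\[
\|U_B\|_4\le C|\langle\chi\rangle|\langle\omega^2\rangle^{1/2}(LM)^{-1/2}+o(L^{-1/2})
\le CM^{-1/2}H^2/T .
\]
Hence $\E'\max_BU_B\le CM^{-1/4}H^2/T$, which proves Eq.~(\ref{key}). Since $\|\bar\omega_B\|_4\le CM^{1/2}/H$, H\"older's inequality gives $\|Q_\varphi\|\le CMH/T$.

\textit{Step 4: the static covariance.}
For $\varphi\equiv1$, Step 3 shows that $Y_B=L^{-1}\langle\chi\rangle\sum_{x\in B}\omega(\eta_x)+o(L^{-1/2})$ in $L^4$. Let $\xi_B$ be $\sqrt M$ times the increment of $b$ over the $B$th of $M$ equal intervals. By (F2) and Eq.~(\ref{chi}), jointly with $G/H\to\osc b$,
\[
\sgn(\lambda)\frac{2T}{H}Q_1\ \to\ \sum_B(\xi_B+\xi'_B)(\xi_{B+1}+\xi'_{B+1})
\]
in law, where $\xi'$ is a centered Gaussian vector independent of $b$. The moment bounds above give uniform integrability. So $\sgn(\lambda)(2T/H^2)\E[\tilde GQ_1]$ tends to
\[
\gamma_M=\operatorname{Cov}\Big(\osc b,\sum_B\xi_B\xi_{B+1}\Big).
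\]
The vector $\xi$ is standard Gaussian on the hyperplane $\sum_B\xi_B=0$. It determines the piecewise linear interpolation $b_M$ of $b$, and it is independent of $b-b_M$. By Gaussian integration by parts, $\gamma_M$ is the expected derivative of $\osc b$ when $\xi$ moves in the direction $(\xi_{B-1}+\xi_{B+1})/2$. Up to a constant, this moves $b$ in the direction
\[
\tilde b_M(s)=\tfrac12[b_M(s-1/M)+b_M(s+1/M)],
\]
with paths extended periodically. Since $\osc$ is convex, the derivative is at least $\osc b-\osc(b-\tilde b_M)$. As $M\to\infty$, the expectation of this tends to $\E\osc b=\sqrt{\pi/2}>1$. Thus $\gamma_M\ge1$ for large $M$, and Eq.~(\ref{static}) follows. $\square$

We shall apply Eq.~(\ref{key}) to $P_t^*\Phi$ with $\|\Phi\|\le CH$, and integrate over times $t=O(T)$. By Eq.~(\ref{Dir}) and Cauchy-Schwarz, the last term then contributes only
\begin{equation}
\label{small}
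O(L^{-3/8}T^{1/2}H)=O(L^{7/8})=o(H^2).
\end{equation}

\textbf{Time to saturation.}
We now prove Eq.~(\ref{main}). For $\epsilon>0$ let $\mathcal A_\epsilon$ be the event $\osc h(0)\le\epsilon H$. By (F2), its probability is at least $P_\epsilon=\frac12\Pr(\osc b<\epsilon)>0$. This event is independent of $h^0$, and on it Eq.~(\ref{sandwich}) gives
\begin{equation}
\label{tube}
\osc[h(t)-h^0(t)]\le\epsilon H\quad\text{for all }t.
\end{equation}

\textit{Lower bound.} Fix $m\neq0$ and take $\varphi_x=e^{-ikx}$. From Eq.~(\ref{rate}),
\[
\mathcal L\hat h_m=J_\varphi+V(e^{ik}-1)\hat h_m+\frac{e^{-ik}-1}{L}\sum_x\varphi_x\tilde f(\eta_x)
=J_\varphi+ikV\hat h_m+O(L^{-3/2}),
\]
where the error is measured in $\|\cdot\|$, using (F1) and Eq.~(\ref{modes}). Let $\Phi$ be the complex conjugate of $\hat h_m$, and let $S_m(t)=\E[\hat h_m\,P_t^*\Phi]$ be the stationary autocorrelation of this mode. Then
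\[
S_m'(t)=ikVS_m(t)+\E[J_\varphi P_t^*\Phi]+O(L^{-1}).
\]
We have $[P_t^*\Phi]\le1$ and $\|P_t^*\Phi\|\le H$. Lemma 1 with $M=4$, together with Eq.~(\ref{small}), gives, uniformly for $t\le T$,
\[
\E\big|\hat h_m(t)-e^{ikVt}\hat h_m(0)\big|^2
=2\operatorname{Re}\big[S_m(0)-e^{-ikVt}S_m(t)\big]\le CH^2t/T+o(H^2).
\]
Let $\Delta W=W(h(t))-W(h(0))$. Since $W^2=\sum_{m\ne0}|\hat h_m|^2$, we have $|\Delta W|^2\le\sum_{m\neq0}(|\hat h_m(t)|-|\hat h_m(0)|)^2$. Use the last estimate for $|m|\le K$ and Eq.~(\ref{modes}) for $|m|>K$ to get
\[
\E|\Delta W|^2\le CH^2(Kt/T+1/K)+o(H^2).
\]
$W$ is a seminorm bounded by $\osc$. So on $\mathcal A_\epsilon$, Eq.~(\ref{tube}) gives $W(h^0(t))\le2\epsilon H+|\Delta W|$. By independence,
\[
w(t)/H\le2\epsilon+\big[CP_\epsilon^{-1}(Kt/T+1/K)\big]^{1/2}+o(1).
\]
Choose $\epsilon$, then $K$, then $c$, so that the right side is below $\frac12\sqrt{a/12}$ for all $t\le cT$. Then $t_a\ge cT$, with $c$ depending only on $a$ and $I_0$. Taking $\Lambda=|\lambda|$, or $\Lambda\to0$ when $\lambda=0$, proves the first bound in Eq.~(\ref{main}).

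\textit{Upper bound.} Take $\Lambda=|\lambda|>0$. Suppose that $a\le a_0$ and $t_a>KT$ for arbitrarily large $L$, with $K$ fixed. We show that $K\le C$ if $a_0$ is small enough. The idea is that if the flat surface stays flat, then $G$ is nearly conserved, and this conflicts with Eq.~(\ref{static}).

For $0<d<1/2$, let $\operatorname{mod}_dh$ be the largest height difference between sites at distance at most $dL$. Comparing $h_x$ with its average over these sites gives
\[
\osc h\le2\operatorname{mod}_dh+2d^{-1/2}W(h).
\]
For $t\le KT$ we have $w^2(t)\le a_0H^2$. With Eq.~(\ref{tube}) and independence, this yields
\[
\E\osc h^0(t)\le2\epsilon H+2P_\epsilon^{-1}\E\operatorname{mod}_dh(0)+2(a_0/d)^{1/2}H .
\]
By (F2), $\E\operatorname{mod}_dh(0)/H\to\E\operatorname{mod}_db$, which vanishes as $d\to0$. Given $\epsilon$, we can thus choose $d$ and then $a_0$, depending on $\epsilon$ only, so that $\E\osc h^0(t)\le4\epsilon H$ for all $t\le KT$.

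Write $G_t=G(h(t))$. By Eq.~(\ref{sandwich}), $G_t-G_0\le\osc h^0(t)$. By stationarity, $\E(G_t-G_0)=0$. Hence $\E|G_t-G_0|\le8\epsilon H$. Interpolating with $\E G^4\le CH^4$,
\begin{equation}
\label{frozen}
\|P_t^*\tilde G-\tilde G\|\le(\E|G_t-G_0|^2)^{1/2}\le C\epsilon^{1/3}H,\qquad t\le KT .
\end{equation}
The mean height grows at the rate $v(0)+J_1$, so
\[
\Xi:=\E\big[\tilde G(h(0))\,(\bar h(KT)-\bar h(0))\big]=\int_0^{KT}\E[J_1P_t^*\tilde G]\,dt .
\]
Insert Eq.~(\ref{key}), using $[P_t^*\tilde G]\le2$ and Eq.~(\ref{small}). Then replace $P_t^*\tilde G$ by $\tilde G$, using Eq.~(\ref{frozen}) and the bound on $\|Q_1\|$. By Eq.~(\ref{static}),
\[
\sgn(\lambda)\,\Xi\ge KH^2\left(\tfrac13-CM^{-1/4}-CM\epsilon^{1/3}\right)-o(H^2).
\]
Choose $M$ large and then $\epsilon$ small, depending only on $I_0$, so that the right side is at least $KH^2/4$. This choice fixes $a_0$.

On the other hand, Eq.~(\ref{sandwich}) gives $|\bar h(t)-\bar h(0)-\bar h^0(t)|\le G_0$, and $\bar h^0(t)$ is independent of $G_0$. Therefore $|\Xi|\le\E[G|\tilde G|]\le CH^2$. Hence $K\le4C$, and Theorem 1 is proved. $\square$

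\textbf{The RD limit.}
To prove Theorem 2 we evaluate $\sigma$ and $\lambda$ as $p\to0^+$. We shall find $p^2\sigma^2\to8$ for every rule. Since $|\omega|\le p/q$, we then have $I\le9$ for small $p$, and the constants in Theorem 1 are independent of $p$ and of the rule. Equation (\ref{fail}) follows once we also show $\lambda\sigma^3\to0$. Statements (i)--(iii) follow from the order of $|\lambda|\sigma$.

\textit{The symmetric rule.} Here $\theta=\sqrt q/2$ and $\pi(n)\propto q^{|n|/2}$. At this point $v$ has first derivative $0$ and second derivative $\sqrt q$ with respect to $\ln\theta$. Since $du/d\ln\theta=\sigma^2$,
\[
\sigma^2=\frac{2\sqrt q}{(1-\sqrt q)^2}\sim\frac8{p^2},
\qquad
\lambda=\frac{\sqrt q}{\sigma^4}\sim\frac{p^4}{64}.
\]
This proves (i), and Eq.~(\ref{fail}) for this rule.

\textit{One-sided rules.} Now $v=\theta$ and $d^2u/d(\ln\theta)^2=\langle n^3\rangle$, so
\begin{equation}
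\label{lam}
\lambda=\theta\,(\sigma^2-\langle n^3\rangle)/\sigma^6 .
\end{equation}
Put $\tau=-\frac12\ln q\sim p/2$, $x=\tau n$, and $\theta=\sqrt q\,e^{\tau\vartheta}$. Then $\pi(n)\propto e^{-|x|+\vartheta x+R(n)}$, with the nonnegative function
\[
R(n)=-\sum_{i=1}^n\ln f(i)\quad(n\ge0),
\qquad
R(n)=\sum_{i=n+1}^0\ln\frac{f(i)}q\quad(n<0).
\]
The summands contribute at most $(p/q)[1-r(i)]$ and $(p/q)r(i)$, respectively. Because $r(-\infty)=0$ and $r(\infty)=1$, it follows that
\[
\Delta:=\sup_n\frac{R(n)}{1+|x|}\to0\qquad(p\to0^+).
\]
Let $\langle\cdot\rangle_0$ be the average with weight $e^{-|x|}$ on $\tau\mathbb Z$, so that $\langle x^2\rangle_0\to2$ and $\langle x^4\rangle_0\to24$. For small $\vartheta$ and $\Delta$,
\[
\langle xe^{\vartheta x+R}\rangle_0=\vartheta\langle x^2\rangle_0+\langle xR\rangle_0+O(\vartheta^2+\Delta^2).
\]
The mean is increasing in $\vartheta$, so its unique zero is $\vartheta=-\langle xR\rangle_0/\langle x^2\rangle_0+O(\Delta^2)$. Expanding the second and third moments in the same way,
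\begin{equation}
\label{skew}
\tau^2\sigma^2\to2,\qquad
\tau^3\langle n^3\rangle=\langle(x^3-12x)R\rangle_0+o(\Delta).
\end{equation}
Thus $p^2\sigma^2\to8$ and $\lambda\sigma^3=O(p+\Delta)\to0$. This proves Eq.~(\ref{fail}).

For the rules in (ii), $R(n)=O(p)$ when $n<0$, and $R(n)=[1+O(p)]\,p\sum_{i=1}^ns(i)$ when $n\ge0$. The last sum is concave in $n$, and by Karamata's theorem it is asymptotic to $ns(n)/(1-\gamma)$. Also $p=o(s(1/\tau))$. Hence $\Delta=O(s(1/\tau))$, and $R/s(1/\tau)\to2\max(x,0)^{1-\gamma}/(1-\gamma)$ locally uniformly in $x$. Dominated convergence in Eq.~(\ref{skew}) gives
\[
\frac{\tau^3\langle n^3\rangle}{s(1/\tau)}\to
\frac1{1-\gamma}\int_0^\infty(x^3-12x)x^{1-\gamma}e^{-x}\,dx
=-\frac{\gamma(7-\gamma)\Gamma(3-\gamma)}{1-\gamma}\ne0 .
\]
The term $\tau^3\sigma^2=O(p)$ is negligible in comparison. By Eq.~(\ref{lam}), $|\lambda|\sigma\asymp p^2s(1/p)$, which proves (ii).

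For the rules in (iii), the normalization of $\pi$ is a sum of two geometric series. Its logarithmic derivative gives
\[
u(\theta)=\theta\left[\nu+\frac1{1-\theta}-\frac1{\theta-q}\right],
\qquad
\nu=\frac{1-\rho}{\rho+(1-\rho)\theta},
\]
and therefore
\begin{equation}
\label{upp}
\frac{u''(\theta)}2=\frac1{(1-\theta)^3}-\frac q{(\theta-q)^3}
-\frac{\rho(1-\rho)^2}{[\rho+(1-\rho)\theta]^3},
\qquad
\lambda=-\frac{\theta^3u''(\theta)}{\sigma^6}.
\end{equation}
At $u=0$ we can write $1/(\theta-q)=S+\nu/2$ and $1/(1-\theta)=S-\nu/2$. Adding the reciprocals gives $p=2S/(S^2-\nu^2/4)$, so $S\sim2/p$. Also $\nu=(1-\rho)+(1-\rho)^2/S+O(S^{-2})$. Substituting in Eq.~(\ref{upp}),
\[
\frac{u''}2=(2-3\nu)S^2+3\nu S+O(1)=(3\rho-1)S^2+3\rho(1-\rho)S+O(1).
\]
So $|\lambda|\sigma\asymp p^3$ for $\rho\ne1/3$, and $|\lambda|\sigma\asymp p^4$ for $\rho=1/3$. This proves (iii).

Finally, let $\rho=1/4$. The last display gives $u''<0$ for small $p$. The formulas for $u$ and $u''$ extend continuously to $p=1$, where they describe X alone. There $u=0$ at $\theta=1/3$, and $u''=9/2>0$. By continuity, $\lambda$ vanishes at some $p_0\in(0,1)$. The first bound of Theorem 1 then gives (iv). $\square$

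The results have a definite scope. The limit $L\to\infty$ is taken before $p\to0^+$. The upper bound on $t_a$ is proved only for small $a$, and we do not prove convergence to a scaling function. The failure of Eq.~(\ref{FV}) rests on the lower bound, which holds for every $a<1$. Ballistic deposition and surface relaxation are not of the form (\ref{rate}), and we make no claim about them.

In summary, the saturation width of these models is set by $\sigma$, and the time scale of the approach to saturation is set by $|\lambda|\sigma$. A single prefactor can account for both only if $|\lambda|\sigma^3$ stays of order one as $p\to0^+$, as in the relation $\lambda\propto g^3$ of Refs.~\cite{AR06,KN15}. For every rule considered here, $\lambda\sigma^3$ tends to zero, at a rate that depends on the rule. The exponent $y$ is therefore not determined by $\delta$, and at special values of $p$ the mixture can even lose the KPZ dynamic scaling altogether.

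\end{document}
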